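\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Critical linear stochastic equations]{Tails of critical linear stochastic equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the minimal solution of the equation $X\stackrel{d}{=}\sum_{i=1}^N A_iX_i+B$ with positive coefficients. Buraczewski and Kolesko proved that if $m(s)=\E\big[\sum_{i=1}^NA_i^s\big]$ touches the level one at a point $\alpha\in(0,1)$, then, under moment and nonarithmeticity conditions, $R$ is finite and $t^\alpha\P[R>t]$ has a positive limit. We give a short proof under the same hypotheses. Finiteness, convergence and positivity all come from one elementary lemma about concave functions. The only outside result needed is Wiener's Tauberian theorem.
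\end{abstract}

\maketitle

\section{Introduction}

This note concerns the tail of solutions of the linear stochastic equation
\begin{equation}\label{eq:main}
X\stackrel{d}{=}\sum_{i=1}^N A_iX_i+B .
\end{equation}
Here $N$ is a random natural number and $B,A_1,\dots,A_N$ are positive random variables. We put $A_i=0$ for $i>N$. The $X_i$ are independent copies of $X$, independent of $(N,B,A_1,A_2,\dots)$. The case $N=1$ is the random difference equation, whose power tails were found by Kesten \cite{Kesten} and Goldie \cite{Goldie}. The homogeneous equation, with $B=0$, was studied by Durrett and Liggett \cite{DL} and Liu \cite{Liu}.

\medskip

A solution of \eqref{eq:main} is built on the tree $\T=\bigcup_{n\ge0}\N^n$. Attach to the vertices $v\in\T$ independent copies $(N(v),B(v),A_1(v),A_2(v),\dots)$ of the coefficients, the copy at the root being $(N,B,A_1,A_2,\dots)$. Set $L(\emptyset)=1$, $L(vi)=L(v)A_i(v)$ and
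\[
R=\sum_{v\in\T}L(v)B(v).
\]
Splitting the sum at the root gives
\begin{equation}\label{eq:root}
R=B+\sum_{i=1}^NA_iR^{(i)},
\end{equation}
where the $R^{(i)}$ are independent copies of $R$, independent of the coefficients at the root. So $R$ solves \eqref{eq:main} whenever it is finite a.s., and it is then the minimal solution; see Alsmeyer and Meiners \cite{AM}.

The tail of $R$ depends on the convex function
\[
m(s)=\E\bigg[\sum_{i=1}^NA_i^s\bigg].
\]
When $m(s)=1$ has two roots, the larger one is, under suitable conditions, the tail index of $R$; see Jelenkovi\'c and Olvera-Cravioto \cite{JO} and, for positivity of the constant, \cite{BDZ}. The critical case of a double root was settled by Buraczewski and Kolesko, and our aim is to reprove their result.

\begin{theorem}[\cite{BK}]\label{thm:main}
Assume that $\E[N]>1$ and that, for some $0<\alpha<1$ and $0<\delta<1-\alpha$,
\begin{align}
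&m(\alpha)=1,\qquad m'(\alpha)=\E\bigg[\sum_{i=1}^NA_i^\alpha\log A_i\bigg]=0,\label{h:crit}\\
&\P[\log A_j\in du,\ A_j>0,\ N\ge j]\ \text{ is nonarithmetic for some } j,\label{h:arith}\\
&\E\bigg[N^{1+\delta}+B^{\alpha+\delta}+\sum_{i=1}^N\big(A_i^{-\delta}+A_i^{\alpha+\delta}\big)\bigg]<\infty.\label{h:mom}
\end{align}
Then $R$ is finite a.s. and
\[
\lim_{t\to\infty}t^\alpha\,\P[R>t]=C_+\qquad\text{for some } C_+\in(0,\infty).
\]
\end{theorem}

As usual, a measure is nonarithmetic if it is not concentrated on $\lambda\Z$ for any $\lambda>0$. The negative moments in \eqref{h:mom} will not be used.

\medskip

The proof in \cite{BK} has four parts. An upper bound for the tail comes from a Green function estimate for a killed random walk. Regular variation is then deduced from the noncritical theorem, by truncation, and from the Choquet--Deny theorem. The limit is extracted from a Poisson equation for the Laplace transform, using ladder variables, the key renewal theorem and Karamata's theorem. Positivity requires analytic continuation and Landau's theorem.

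We know of no other proof of Theorem \ref{thm:main}. The closest later results concern $\sup_vL(v)B(v)$. Ma\'slanka \cite{Mas} obtained its tail by the same renewal scheme, with a lower bound taken either from \cite{BK} or from the second moment method of A\"\i d\'ekon \cite{Aid}. Madaule \cite{Mad} treated the case $B=1$ under weaker moment conditions by a spinal decomposition. For further results on the Poisson equation of a centered walk see \cite{BIM}.

In the present proof the Poisson equation is replaced by a one-sided inequality. After convolution with an explicit kernel, this inequality says that a certain function is concave, and hence monotone (Lemma \ref{lem:key}). We use this three times. Applied to the partial sums of $R$, it gives the upper bound. Applied to $D(x)=e^{\alpha x}\P[R>e^x]$, it gives convergence. Applied to $\min\{D,c\}$ with small $c$, it gives positivity.

Several ingredients are borrowed. The variable $Y$ below, the normalization by $e^{\alpha x}$ and the exponential bound for a product go back to \cite{DL} and are used in \cite{BK}, where the Poisson equation is also integrated twice, after a ladder decomposition. Lemma \ref{lem:W} is a variant of a moment lemma in \cite{BK}. Comparison of the sum with its largest term appears in \cite{JO}, and direct work with the tail in \cite{Mas}. Removing a smoothing by monotonicity is a standard step, as in \cite{Goldie}. Our kernel is, up to normalization, the centered equilibrium density of Stein's method \cite{PR,Dob}. What we believe to be new is the use of the one-sided inequality for all three parts of the theorem, in particular the truncation argument for positivity.

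\medskip

Section \ref{sec:upper} contains the concavity lemma and the upper bound. In Section \ref{sec:tail} we derive the inequality for the tail (Section \ref{sub:ineq}), prove that the limit exists (Section \ref{sub:limit}) and show that it is positive (Section \ref{sub:pos}). The hypotheses of Theorem \ref{thm:main} are in force throughout.

\section{Finiteness of the solution and an upper bound}\label{sec:upper}

The goal of this section is the following estimate.

\begin{prop}\label{prop:upper}
There is a constant $M$ such that $\P[R>t]\le Mt^{-\alpha}$ for all $t>0$. Consequently $R<\infty$ a.s.
\end{prop}

Since $m(\alpha)=1$, there is a random variable $Y$ whose law is determined by
\begin{equation}\label{eq:Y}
Pf(x):=\E[f(x+Y)]=\E\bigg[\sum_{i=1}^NA_i^\alpha f(x-\log A_i)\bigg]
\end{equation}
for bounded or nonnegative Borel functions $f$. By \eqref{h:crit} and \eqref{h:arith}, $Y$ is centered and nonarithmetic; in particular $\P[Y<0]>0$. By \eqref{h:mom}, both $\E[e^{\alpha Y}]=\E[N]$ and $\E[e^{-\delta Y}]=m(\alpha+\delta)$ are finite, so $0<\E[Y^2]<\infty$. Define
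\[
k(y)=\begin{cases}\E[(Y-y)^+],&y\ge0,\\ \E[(y-Y)^+],&y<0,\end{cases}
\qquad\qquad Kf(x)=\int_\R f(x+y)k(y)\,dy .
\]
The kernel $k$ is nonnegative, and it is strictly positive on some interval $(-r,0)$.

Let $F$ be a second primitive of a bounded Borel function $f$, or let $F(x)=e^{\alpha x}$ and $f=F''$. Take expectations in Taylor's formula
\[
F(x+Y)-F(x)=YF'(x)+\int_0^Y(Y-y)f(x+y)\,dy .
\]
Since $\E[Y]=0$, Fubini's theorem gives
\begin{equation}\label{eq:taylor}
PF-F=Kf .
\end{equation}
The choices $F(x)=x^2/2$, $e^{\alpha x}$ and $e^{i\xi x}$, with real $\xi\ne0$, yield
\begin{equation}\label{eq:k}
\begin{gathered}
\kappa:=\int_\R k(y)\,dy=\frac{\E[Y^2]}2\in(0,\infty),\qquad
\int_\R e^{\alpha y}k(y)\,dy=\frac{\E[N]-1}{\alpha^2}<\infty,\\
\int_\R e^{i\xi y}k(y)\,dy=\frac{1-\E[e^{i\xi Y}]}{\xi^2}\ne0 .
\end{gathered}
\end{equation}
The last quantity is nonzero because $Y$ is nonarithmetic.

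\begin{lemma}\label{lem:key}
Let $f:\R\to\R$ be a bounded Borel function, and let $a\ge0$, $\eps>0$. If
\[
Pf(x)\le f(x)+ae^{-\eps x}\qquad\text{for all }x\in\R,
\]
then $g(x)=Kf(x)-a\eps^{-2}e^{-\eps x}$ is nondecreasing on $\R$.
\end{lemma}

\begin{proof}
Let $F$ be a second primitive of $f$. It grows at most quadratically, and by Fubini's theorem $PF$ is a second primitive of $Pf$. Hence, by \eqref{eq:taylor}, $g$ is a second primitive of $Pf(x)-f(x)-ae^{-\eps x}\le0$. So $g$ is concave. A concave function with a negative slope at some point tends to $-\infty$ at $+\infty$, whereas $g$ is bounded on $[0,\infty)$. Thus $g$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $R_n=\sum_{v:\,|v|\le n}L(v)B(v)$, where $|v|$ is the generation of $v$. Then $R_n\uparrow R$, and $R_{n+1}=B+\sum_{i=1}^NA_iR_n^{(i)}$ as in \eqref{eq:root}. Since $\alpha<1$ and $m(\alpha)=1$, we have $\E[R_n^\alpha]\le(n+1)\E[B^\alpha]<\infty$. Put
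\[
h(r)=\min\{r,1\},\qquad U_n(x)=e^{\alpha x}\,\E[h(e^{-x}R_n)] .
\]
On $[0,\infty)$ the function $h$ is nondecreasing and subadditive, and $h(r)\le r^s$ for $0<s\le1$. Taking $s=\alpha$ shows that $U_n\le\E[R_n^\alpha]$, so each $U_n$ is bounded. Taking $s=\alpha+\delta$ and writing $b=\E[B^{\alpha+\delta}]$, we get
\begin{align*}
U_n(x)\le U_{n+1}(x)&\le e^{\alpha x}\,\E[h(e^{-x}B)]+\E\bigg[\sum_{i=1}^NA_i^\alpha U_n(x-\log A_i)\bigg]\\
&\le be^{-\delta x}+PU_n(x).
\end{align*}
Lemma \ref{lem:key}, applied to $f=-U_n$, shows that $KU_n(x)+b\delta^{-2}e^{-\delta x}$ is nonincreasing. Clearly $U_n(y)\le e^{\alpha y}$ for all $y$, and $U_n(x+y)\ge e^{\alpha y}U_n(x)$ for $y\le0$. Therefore, for $x\ge0$,
\[
U_n(x)\int_{-\infty}^0e^{\alpha y}k(y)\,dy\le KU_n(x)\le KU_n(0)+\frac b{\delta^2}\le\int_\R e^{\alpha y}k(y)\,dy+\frac b{\delta^2}.
\]
The integral on the left is positive, and the right side is finite by \eqref{eq:k}. Since also $U_n(x)\le1$ for $x\le0$, we have $U_n\le M$ on $\R$ with $M$ independent of $n$. Hence $\P[R_n>t]\le\E[h(R_n/t)]\le Mt^{-\alpha}$, and it remains to let $n\to\infty$.
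\end{proof}

\section{Asymptotics of the tail}\label{sec:tail}

\subsection{A Poisson inequality}\label{sub:ineq}

Put
\[
D(x)=e^{\alpha x}\,\P[R>e^x],\qquad D_c=\min\{D,c\}\quad(c>0).
\]
We have to show that $D$ has a positive limit at $+\infty$. By Proposition \ref{prop:upper}, $D$ is bounded, and since the tail of $R$ is monotone,
\begin{equation}\label{eq:mono}
D(x+y)\le e^{\alpha y}D(x)\qquad\text{for } x\in\R,\ y\ge0 .
\end{equation}
We need one moment bound for $W=\sum_{i=1}^NA_i^\alpha$.

\begin{lemma}\label{lem:W}
There is $p\in(1,2)$ such that $w:=\E[W^p]<\infty$.
\end{lemma}

\begin{proof}
Let $V=\sum_{i=1}^NA_i^{\alpha+\delta}$ and $\theta=\alpha/(\alpha+\delta)$. Define $p$ by $1/p=\theta+(1-\theta)/(1+\delta)$, so that $1<p<1+\delta<2$. H\"older's inequality gives $W\le N^{1-\theta}V^\theta\le(N^{1+\delta}+V)^{1/p}$, and \eqref{h:mom} applies.
\end{proof}

Fix this $p$ and set $\eps=\alpha(p-1)>0$.

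\begin{prop}\label{prop:ineq}
For all $c>0$ and $x\in\R$,
\begin{equation}\label{eq:ineq}
PD_c(x)\le D_c(x)+wc^pe^{-\eps x}.
\end{equation}
Consequently, $g_c(x)=KD_c(x)-w\eps^{-2}c^pe^{-\eps x}$ is nondecreasing.
\end{prop}

\begin{proof}
By \eqref{eq:root}, $R>e^x$ as soon as $A_iR^{(i)}>e^x$ for some $i\le N$. Given the coefficients at the root, these events are independent, with probabilities
\[
q_i=e^{-\alpha x}A_i^\alpha D(x-\log A_i).
\]
Let $Z=e^{-\alpha x}\sum_{i=1}^NA_i^\alpha D_c(x-\log A_i)$. Then
\[
Z\le\sum_{i=1}^Nq_i,\qquad Z\le ce^{-\alpha x}W,\qquad \E[Z]=e^{-\alpha x}PD_c(x).
\]
We have $1-e^{-z}\ge z-z^p$ for all $z\ge0$: for $z\le1$ the left side is at least $z-z^2/2$, and for $z>1$ the right side is negative. Hence
\[
\P[R>e^x]\ge\E\bigg[1-\prod_{i=1}^N(1-q_i)\bigg]\ge\E\big[1-e^{-Z}\big]\ge e^{-\alpha x}PD_c(x)-wc^pe^{-p\alpha x}.
\]
Multiplying by $e^{\alpha x}$ gives $PD_c(x)\le D(x)+wc^pe^{-\eps x}$. Since also $PD_c(x)\le c$, we obtain \eqref{eq:ineq}. The last assertion follows from Lemma \ref{lem:key}.
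\end{proof}

\subsection{Convergence}\label{sub:limit}

We use the following classical result; see \cite{Wiener} or \cite[Chap.~II]{Kor}.

\begin{theorem}[Wiener]\label{thm:wiener}
Let $f$ be a bounded Borel function on $\R$, and let $u\in L^1(\R)$ have a Fourier transform without real zeros. If, for some constant $\ell$,
\[
\lim_{x\to+\infty}\int_\R f(x+y)u(y)\,dy=\ell\int_\R u(y)\,dy,
\]
then the same relation holds with $u$ replaced by any function in $L^1(\R)$.
\end{theorem}

\begin{prop}\label{prop:limit}
There is $C_+\in[0,\infty)$ such that $KD(x)\to\kappa C_+$ and $D(x)\to C_+$ as $x\to\infty$.
\end{prop}

\begin{proof}
Take $c>\sup D$, so that $D_c=D$. The function $g_c$ is nondecreasing and bounded above, so $KD(x)$ converges as $x\to\infty$. Call the limit $\kappa C_+$. By \eqref{eq:k}, Theorem \ref{thm:wiener} applies with $f=D$ and $u=k$. Thus, for every $\eta>0$, the mean values of $D$ over $[x,x+\eta]$ and over $[x-\eta,x]$ tend to $C_+$. By \eqref{eq:mono},
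\[
\frac{e^{-\alpha\eta}}\eta\int_x^{x+\eta}D(y)\,dy\le D(x)\le\frac{e^{\alpha\eta}}\eta\int_{x-\eta}^xD(y)\,dy .
\]
Letting $x\to\infty$ and then $\eta\to0$ gives $D(x)\to C_+$.
\end{proof}

\subsection{Positivity of the limit}\label{sub:pos}

The error term in \eqref{eq:ineq} is of order $c^p$, while $D_c$ is of order $c$. This is enough to finish the proof.

\begin{prop}\label{prop:pos}
The constant $C_+$ is strictly positive.
\end{prop}

\begin{proof}
Since $R\ge B>0$, there is $x_0$ such that $D>0$ on $(-\infty,x_0]$. Hence $KD_1(x_0)>0$. For $0<c\le1$ we have $cD_1\le D_c\le D$. As $g_c$ is nondecreasing and $g_c\le KD$,
\[
\kappa C_+=\lim_{x\to\infty}KD(x)\ge g_c(x_0)\ge c\,KD_1(x_0)-w\eps^{-2}e^{-\eps x_0}c^p .
\]
The right side is positive for small $c$, because $p>1$.
\end{proof}

Propositions \ref{prop:upper}, \ref{prop:limit} and \ref{prop:pos} together prove Theorem \ref{thm:main}.

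\begin{remark}
Wiener's theorem can be replaced by a compactness argument of the kind used in \cite{DL}. Put $\ell=\liminf_{x\to\infty}D(x)$. By \eqref{eq:mono} and Helly's selection theorem, every sequence tending to $\infty$ has a subsequence $x_n$ along which $D(x_n+y)$ converges for all $y$. Any such limit $f(y)$ satisfies \eqref{eq:mono} and $f\ge\ell$, and by dominated convergence $Pf\le f$ and $Kf\equiv\kappa C_+$.

First choose $f$ with $f(0)=\ell$, and let $S_j$ be a sum of $j$ independent copies of $Y$. Then $\E[f(S_j)]\le\ell$, so $f(S_j)=\ell$ a.s. Because $Y$ is nonarithmetic and takes both signs, the union of the supports of the $S_j$ is dense in $\R$ \cite[Sec.~V.4a]{Feller}. So $f=\ell$ on a dense set, and $f\equiv\ell$ by \eqref{eq:mono}. Thus $C_+=\ell$. For an arbitrary limit $f$, the relations $f\ge\ell$ and $Kf\equiv\kappa\ell$ now force $f=\ell$ almost everywhere, and so everywhere by \eqref{eq:mono}. Hence $D(x)\to\ell$.
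\end{remark}

\end{document}
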